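\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zr}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Xs}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Lip}{\mathscr{L}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bvt}{\bar\vartheta}
\newcommand{\hj}{\hat\jmath}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Hp}[1]{\textup{\textbf{(#1)}}}

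\begin{document}

\title{Classification via local projections: minimax and adaptive rates
for every smoothness and margin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study supervised binary classification when the regression function
$\eta$ has smoothness $s$, the margin assumption holds with exponent
$\vt$, and the design density is bounded from above and below on an
unknown regular subset of $\R^d$. The minimax risk was known for
$s\vt\le d$, a range that contains no super-fast rate. We determine it
for all $s$, $\vt$ and $d$. It is exponentially small if
$\vt\min(s,1)>d$. Otherwise, the rate $n^{-s(1+\vt)/(2s+d)}$ of Audibert
and Tsybakov is optimal in dimension $d\ge2$, while in dimension one
$\vt$ must be rounded up to the reciprocal of an integer as soon as
$s\vt>1$. We then find the price of not knowing $s$. In an explicit region
of parameters, $n$ must be replaced by $n/\log n$ in these polynomial
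rates. Elsewhere there is no price (ties $\eta=1/2$ being excluded when
$s\vt\le d$). A single plug-in classifier, built from local projections at
a data-driven resolution, attains these adaptive rates. The underlying
estimator of $\eta$ is adaptive minimax in $\mathbb L_p$, with no
logarithmic loss.
\end{abstract}

\noindent\textsc{AMS subject classifications:} Primary 62G05, 62G08;
Secondary 62H30, 62C20.

\noindent\textsc{Key-Words:} Supervised binary classification; Margin
assumption; Super-fast rates; Adaptation; Random design.

\section{Introduction}

\subsection{Setting}

We deal with two related problems. In both, $\Xs=[0,1]^d$ and the data are
$n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\Xs\times\R$ with
unknown law $\Pb$. We write $\Pb_X$ for the law of $X$ and
$\eta(x)=\Exp[Y|X=x]$. The symbols $\Pb$ and $\Exp$ also refer to the law
of the data.

\medskip
\textit{Binary classification.} Here $Y\in\{0,1\}$. Put $f=\eta-1/2$. The
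Bayes classifier is $g^*=\ind{f\ge0}$, and the risk of a classifier $g_n$
built from the data is
\[
\ct(g_n)=\Pb(g_n(X)\ne Y)-\Pb(g^*(X)\ne Y)
=2\,\Exp\int|f|\,\ind{g_n\ne g^*}\,d\Pb_X .
\]
Any estimator $\eta_n$ of $\eta$ defines a \textbf{plug-in classifier}
$\ind{\eta_n\ge1/2}$.

\medskip
\textit{Regression on a random design.} Here $Y=\eta(X)+\xi$ is real, and
the risk of an estimator $\eta_n$ is $\Exp\int|\eta_n-\eta|^p\,d\Pb_X$,
where $1\le p<\infty$.

\subsection{Motivations}

Audibert and Tsybakov \cite{AT} proved that plug-in classifiers reach the
rate $n^{-s(1+\vt)/(2s+d)}$, which can be super-fast, that is, faster than
$1/n$. Their lower bound requires $s\vt\le d$ and leaves out every
super-fast rate. Monnier \cite{Mon} obtained the same rate by local
multi-resolution projections. When the resolution is chosen from the data,
his bounds lose a factor $(\log n)^{(1+\vt)/2}$ in classification and at
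least $(\log n)^{p/2}$ in regression. Two questions follow. What is the
minimax rate when $s\vt>d$? And which logarithms are really needed for
adaptation? We answer both.

\subsection{The hypotheses}

\textit{Assumptions on the design.} We use the strong density assumption
of \cite{AT}. Below, $\lambda$ is Lebesgue measure and $\Bo(x,\rho)$ is a
closed $\ell_\infty$-ball.
\begin{compactdesc}
\item[\Hp{D}] $\Pb_X$ has a density $\mu$ that vanishes outside a set
$\A\subset\Xs$, and $0<\mu_{\min}\le\mu\le\mu_{\max}$ on $\A$.
\item[\Hp{S}] $\lambda(\A\cap\Bo(x,\rho))\ge c_0\rho^d$ for all $x\in\A$
and $0<\rho\le\rho_0$.
\end{compactdesc}
The set $\A$ is unknown and $c_0,\rho_0>0$ are fixed. Condition \Hp{S}
covers the full cube, and also the locally cube-shaped supports of
\cite{Mon} when their scale does not shrink with $n$.

\medskip
\textit{Assumption on $\eta$.} An integer $r\ge1$ is known and $s\in(0,r)$
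is not.
\begin{compactdesc}
\item[\Hp{H}] $\eta$ belongs to the generalized Lipschitz ball $\Lip^s(M)$
on $\R^d$ (see the Appendix).
\end{compactdesc}

\medskip
\textit{Assumption on the noise.}
\begin{compactdesc}
\item[\Hp{N}] $\Exp[e^{u\xi}|X]\le e^{u^2/2}$ for all $u\in\R$.
\end{compactdesc}
This holds for binary labels. After scaling, it holds for bounded or
Gaussian noise of known level.

\medskip
\textit{Assumptions on the margin.} Let $\vt>0$.
\begin{compactdesc}
\item[\Hp{MA}] $\Pb_X(0<|f|\le t)\le C_*t^\vt$ for all $t>0$.
\item[\Hp{NT}] There are no ties: $\Pb_X(f=0)=0$.
\end{compactdesc}

\medskip
\textit{Classes of laws.} We write $\Ps_s$ for the laws that satisfy
\Hp{D}, \Hp{S}, \Hp{H} and \Hp{N}. We write $\Ps_{s,\vt}$ for those with
binary labels that also satisfy \Hp{MA}, and $\Ps^\circ_{s,\vt}$ when
\Hp{NT} holds as well. Upper bounds hold for all values of the constants.
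Since the classes can be empty, it is understood in lower bounds that
$M\ge1$, $\rho_0\le1$, that $c_0,\mu_{\min}$ are small enough and that
$\mu_{\max},C_*$ are large enough, in terms of $d$ and of the exponents
involved.

\section{Our results}

Put $k=\lfloor d/\vt\rfloor$. This integer governs the range $s\vt>d$.
\begin{compactenum}[1)]
\item We find the minimax classification risk for all $(s,\vt,d)$
(Theorem~\ref{th:minimax}). For $d\ge2$ and $\vt\le d$, the rate of
\cite{AT} is optimal whatever $s$, so the super-fast rates are sharp. For
$d=1$ and $1/s<\vt\le1$, the right exponent is $1/k$ in place of $\vt$.
For $\vt\min(s,1)>d$, the risk is exponentially small.
\item We find the exact price of adaptation (Theorems~\ref{th:adapt}
and~\ref{th:adaptlow}). For $d\ge2$ and $\vt\le d$, it is the factor
$(\log n)^{s(1+\vt)/(2s+d)}$ if $s\ge k(d-1)/(k\vt-1)$, and a constant
otherwise. Thus the power of $\log n$ in \cite[Corollary~10.1]{Mon} is
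lowered to its optimal value, which may be zero.
\item Our estimator of $\eta$ satisfies an adaptive form of the deviation
inequality \cite[Theorem~7.1]{Mon}, and it removes all logarithms from
\cite[Theorem~7.2]{Mon} (Theorems~\ref{th:dev} and~\ref{th:Lp}). It uses
no constant from \Hp{D}, \Hp{S}, \Hp{H} or \Hp{MA} other than $r$.
\end{compactenum}

Two points remain open. First, our lower bounds use disconnected supports,
as \Hp{S} allows. If $\A$ is the full cube and $s\vt>d$, our upper bounds
apply but we do not claim that they are sharp. Second, when $s\vt\le d$ we
remove the logarithm only under \Hp{NT}. Proposition~\ref{prop:ties} shows
that \Hp{NT} cannot be dropped, but we do not find the exact adaptive rate
with ties in that range.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:primer}
explains the ideas. Notations and the estimator are introduced in
Sections~\ref{sec:not} and~\ref{sec:est}. Sections~\ref{sec:reg}
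and~\ref{sec:clas} state the results, and Section~\ref{sec:proofs} proves
them. The Appendix lists the classical facts that we use.

\section{Literature review}\label{sec:lit}

\subsection{Classification with plug-in classifiers}

The margin assumption goes back to \cite{MT}. The upper bound for all
$(s,\vt)$ and the lower bound for $s\vt\le d$ are Theorems~3.3 and~3.5 of
\cite{AT}. Proposition~3.7 of the same paper gives an exponential rate
when $f$ stays away from zero. Hu, Kallus and Mao \cite[\S2.7]{HKM} showed
for $s\ge1$ that a very large margin exponent forces this situation, which
corresponds to the case $k=0$ of our Lemma~\ref{lem:structure}. The recent
paper of Zhang, Peng and Yang \cite{ZPY} proves an anisotropic lower bound
on the cube, again for $s\vt\le d$.

Adaptation without logarithms is known for $s\vt<d$ under \Hp{NT}, by
aggregation \cite{Lec} or by hold-out \cite{ZPY}. These methods leave a
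remainder of order at least $n^{-(1+\vt)/(2+\vt)}$, so their guarantees
stop at the line $s\vt=d$. Beyond this line we know of no earlier matching
lower bound, either minimax or adaptive.

\subsection{Regression on a random design}

Local least squares on dyadic cells, with a resolution chosen by Lepski's
method \cite{Lep}, is the approach of \cite{Mon}. We keep it, with
polynomials in place of scaling functions. It is classical that logarithms
can be avoided in $\mathbb L_p$ by pooling coefficients \cite{HKP}. See
\cite{Che} for a known random design, \cite{Bar} for an unknown design and
$p=2$, and \cite{SH} for all $p$ at once. Our counting test is a pooling
device of this kind. Its new feature is that it is weighted by the mass
that lies near the decision boundary. On the line $s\vt=d$ we also borrow
the idea of self-similarity from \cite{PT,GN}, although here it is proved
rather than assumed. Our adaptive lower bound uses the two-point argument
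of \cite{Lep,BL}.

\section{A primer on the range $s\vt>d$}\label{sec:primer}

This section is informal. Put $h=n^{-1/(2s+d)}$ and $\eps=h^s$. The risk
is about $\eps$ times the mass of the set $\{0<|f|\le\eps\}$, and this
mass is at most of order $\eps^\vt$. If $s\vt>d$, one bump of width $h$
and height $\eps$ on a flat background already violates \Hp{MA}. We
therefore place the bumps on top of the polynomial $x_1^k$. The design
lives on a plate of thickness $\eps^{1/k}$ and volume $\eps^\vt$, where
the label is in doubt, and on a nearby cone, which makes the support
regular.

Conversely, \Hp{MA} forces some derivative of $f$ of order at most $k$ to
stay away from zero. A cube of side $h$ then holds at most
$h^{d-1}\eps^{1/k}$ of the above mass. If this is as large as $\eps^\vt$,
the whole risk can sit in one cube. The problem is then one of estimation
at a point, where adaptation costs a logarithm. Otherwise the risk is
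spread over polynomially many cubes. A resolution that is too coarse can
then be detected by counting the cubes where it disagrees with the next
one, and no logarithm is lost.

\section{Notations}\label{sec:not}

\subsection{Preliminary notations}

Cubes have sides parallel to the axes, $\|g\|_U=\sup_U|g|$ and $L=\log n$.
Positive constants $c,C$ may change from line to line. They may depend on
the parameters of the hypotheses and of the procedure, but not on $n$,
$\Pb$, the point or the resolution level. We write $\lesssim$, $\gtrsim$
and $\approx$ for comparisons up to such constants. All statements are for
$n$ larger than such a constant.

Let $\F_j$ be the partition of $\Xs$ into dyadic cells of side $2^{-j}$,
and let $Q_j(x)$ be the cell that contains $x$. For a cell $Q$, we write
$Q^*$ for the closed concentric cube of three times its side. A cell is
\textbf{active} if it meets $\A$. The space of polynomials of total degree
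less than $r$ is $\Pi$, and its dimension is $D$.

\subsection{The three regimes}

Recall that $k=\lfloor d/\vt\rfloor$. The pair $(s,\vt)$ is
\textbf{separated} if $\vt\min(s,1)>d$, that is, if $s\vt>d$ and $k=0$.
For any other pair we set
\[
\bvt=\begin{cases}1/k&\text{if $d=1$ and $s\vt>1$},\\
\vt&\text{otherwise},\end{cases}
\qquad\qquad
\beta=\frac{s(1+\bvt)}{2s+d}.
\]
Note that $\bvt\ge\vt$ and $\beta\le d$. Such a pair is \textbf{costly} if
\begin{equation}\label{eq:costly}
1\le k\le s\qquad\text{and}\qquad\bvt\ge\frac1k+\frac{d-1}s,
\end{equation}
and \textbf{free} otherwise. A costly pair has $s\vt\ge d$. The free pairs
are those that satisfy one of the following conditions.
\begin{compactdesc}
\item[\Hp{C1}] $s\vt<d$.
\item[\Hp{C2}] $s\vt=d$ and $s\notin\N$.
\item[\Hp{C3}] $s\vt>d\ge2$, $k\ge1$ and $\vt<1/k+(d-1)/s$.
\end{compactdesc}

\section{Construction of the estimator}\label{sec:est}

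We split the data into three samples $\D,\D',\D''$. To simplify notations,
each has size $n$, which changes only constants.

\textit{Local projections.} For a cell $Q$, let $\hat p_Q\in\Pi$ minimize
$\sum_{X_i\in Q^*}(Y_i-p(X_i))^2$, where the sum is over $\D$. If there
are several minimizers, take the one whose coefficients have least
Euclidean norm. Set $\hat\eta_j(x)=\hat p_{Q_j(x)}(x)$, and define
$\tilde p_Q$ and $\tilde\eta_j$ in the same way from $\D'$. The candidate
levels are
\[
\J_n=\{j_0,\dots,J\},\qquad
j_0=\Big\lfloor\frac{\log_2n}{2r+d}\Big\rfloor,\qquad
J=\Big\lfloor\frac{\log_2(n/L^2)}d\Big\rfloor .
\]

\textit{Disagreement between levels.} Put
$|p|_Q^2=\sum_{X_i\in Q^*}p(X_i)^2$, again over $\D$. The
\textbf{successors} of $Q\in\F_l$ are the cells $Q'\in\F_{l+1}$ with
$Q'^*\subset Q^*$. There are at most $4^d$ of them, and they include the
children of $Q$. Choose a number $p_0\ge2d$, and put $\kappa=4D(p_0+2)$
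and $\tau=1+\{8D\log(4eD(4^d+1))\}^{1/2}$. Define
\[
T_Q=\max_{Q'\text{ successor of }Q}|\hat p_{Q'}-\hat p_Q|_{Q'},\qquad
B_{l,K}=\bigcup\{Q\in\F_l:\ T_Q>\tau K\}.
\]

\textit{Weights.} Let $\nu(E)$ be the number of design points of $\D''$ in
$E$. Let $\mathscr S$ consist of $\Xs$ and of the sets
\[
S_{m,t}=\{x\in\Xs:|\tilde\eta_m(x)-\tfrac12|\le t\},\qquad
S'_{m,t}=\{x\in S_{m,t}:\|\tilde p_{Q_m(x)}-\tfrac12\|_{Q_m(x)^*}>tL\},
\]
where $m\in\J_n$ and $t\in[1/n,1]$ is a power of $2$.

\textit{Choice of the level.} A level $j\in\J_n$ is \textbf{accepted} if
it passes two tests.
\begin{compactdesc}
\item[\Hp{T1}] For all $l\in\J_n$ and $Q\in\F_l$, we have
$T_Q\le\sqrt{\kappa L}+n^{(1-l/j)/2}$.
\item[\Hp{T2}] For all $l\in\J_n$ with $l\ge j$, all $S\in\mathscr S$ and
all integers $1\le K\le L$,
\[
\nu(S\cap B_{l,K})\le e^{-K}\nu(S)+L^2\max_{Q\in\F_l}\nu(S\cap Q).
\]
\end{compactdesc}
Let $\hj$ be the smallest accepted level, or $J$ if there is none. The
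estimator $\hat\eta$ is $\hat\eta_{\hj}$ truncated to $[-L,L]$, and the
classifier is $\hat g=\ind{\hat\eta\ge1/2}$. They depend only on $d$, $r$
and $p_0$, and require $O(n)$ regressions of dimension $D$.

\section{The results in regression}\label{sec:reg}

We begin with a deviation inequality at a point. Unlike
\cite[Theorem~7.1]{Mon}, it holds at the data-driven level.

\begin{theorem}\label{th:dev}
For all $s\in(0,r)$, $\Pb\in\Ps_s$, $x\in\A$ and $\delta>0$,
\[
\Pb\Big(|\hat\eta(x)-\eta(x)|>C\Big(\frac{\log n}n\Big)^{\frac s{2s+d}}
+\delta\Big)\le C\exp\big(-c\,n^{\frac{2s}{2s+d}}\delta^2\big)
+Cn^{-p_0/2}.
\]
\end{theorem}

The logarithm disappears after integration in $x$.

\begin{theorem}\label{th:Lp}
For all $s\in(0,r)$ and $1\le p\le p_0$,
\[
\sup_{\Pb\in\Ps_s}\Exp\int|\hat\eta-\eta|^p\,d\Pb_X\lesssim
n^{-\frac{sp}{2s+d}}.
\]
\end{theorem}

This is the order of the minimax lower bound \cite[Theorem~7.3]{Mon}.

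\section{The results in classification}\label{sec:clas}

Our first result gives the minimax risk over the whole range of
parameters.

\begin{theorem}\label{th:minimax}
Let $s,\vt>0$, and let $\Ps$ be $\Ps_{s,\vt}$ or $\Ps^\circ_{s,\vt}$. Then
\[
\inf_{g_n}\sup_{\Pb\in\Ps}\ct(g_n)\approx n^{-\beta}
\]
if $(s,\vt)$ is not separated. If it is separated, the left side lies
between $e^{-Cn}$ and $e^{-cn}$.
\end{theorem}

For instance, if $d=1$, $s=2$ and $\vt=3/5$, the minimax rate is
$n^{-4/5}$, whereas the bounds of \cite{AT,Mon} give $n^{-16/25}$. Next
come the adaptive rates.

\begin{theorem}\label{th:adapt}
Let $s\in(0,r)$ and $\vt>0$.
\begin{compactenum}[(a)]
\item If $(s,\vt)$ is not separated, then
$\sup_{\Ps_{s,\vt}}\ct(\hat g)\lesssim(\log n/n)^\beta$.
\item If $(s,\vt)$ is free, then
$\sup_{\Ps^\circ_{s,\vt}}\ct(\hat g)\lesssim n^{-\beta}$. If moreover
$s\vt>d$, the same bound holds over $\Ps_{s,\vt}$.
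\item If $(s,\vt)$ is separated, then
$\sup_{\Ps_{s,\vt}}\ct(\hat g)\le\exp(-c\log^2n)$.
\end{compactenum}
\end{theorem}

At costly pairs the logarithm in (a) is needed, with exactly this power.

\begin{theorem}\label{th:adaptlow}
Let $(s,\vt)$ be costly, $s'>s$ and $\beta'>\beta$. If classifiers $g_n$
satisfy $\sup_{\Ps^\circ_{s',\vt}}\ct(g_n)\lesssim n^{-\beta'}$, then
\[
\sup_{\Pb\in\Ps^\circ_{s,\vt}}\ct(g_n)\gtrsim
\Big(\frac{\log n}n\Big)^\beta .
\]
\end{theorem}

The hypothesis holds, for some $\beta'>\beta$, for every classifier that
is minimax at $s'$ up to logarithms. For $\vt=1$, adaptation is free
exactly when $s<d$. For $d=3$ and $\vt=2$, it is free exactly when $s<2$,
while hold-out covers $s<3/2$. Every pair with $\beta>1$ is costly.

Finally, \Hp{NT} cannot be removed from the first claim of
Theorem~\ref{th:adapt}(b).

\begin{proposition}\label{prop:ties}
Let $d=1$. The pairs $(s,1/s)$ with $1/2<s<1$ are free, but no sequence of
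classifiers satisfies $\sup_{\Ps_{s,1/s}}\ct(g_n)=O(n^{-(1+s)/(2s+1)})$
for all of them.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the upper-bound results}

We use the facts \Hp{F1}--\Hp{F5} of the Appendix and the auxiliary
results of Section~\ref{sec:aux}. Put
\[
h=n^{-\frac1{2s+d}},\quad \eps=h^s,\quad \bar h=hL^4,\quad
j_s=\log_2\frac1h,\quad \sigma_l=\sqrt{\frac{2^{ld}}n},\quad
b_l=\frac{2^{-ls}}{\sigma_l}.
\]
Let $j^*=\lceil j_s\rceil+a$. The integer $a\ge0$ and an event $\Omega$
with $\Pb(\Omega^c)\lesssim n^{-p_0/2}$ are provided by
Proposition~\ref{prop:omega}. We have $j^*\in\J_n$ and
$\sigma_{j^*}\approx2^{-j^*s}\approx\eps$, and $\hj\le j^*$ on $\Omega$.
Write
\[
R=|\hat\eta_{\hj}-\hat\eta_{j^*}|,\qquad
\m(E)=\sup\{\Pb_X(E\cap U):U\text{ a cube of side }\bar h\},
\]
and $\m_n=\m(\{0<|f|\le\eps L\})$.

Let $Z_Q$ be the Euclidean norm of the orthogonal projection of
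$(\xi_i)_{X_i\in Q^*}$ onto the space
$\{(p(X_i))_{X_i\in Q^*}:p\in\Pi\}$. Put
$\zeta(x)=\max_{j_0\le l\le j^*}\sigma_lZ_{Q_l(x)}$. The $\sigma_l$ grow
geometrically, so Proposition~\ref{prop:cell}(a) and a union bound give
\begin{equation}\label{eq:zeta}
\Pb(\zeta(x)>y)\le Ce^{-cy^2/\eps^2},\qquad y>0.
\end{equation}
On $\Omega$, we have $\zeta\le C\eps\sqrt L$ and, by \eqref{eq:fit},
\begin{equation}\label{eq:level}
|\hat\eta_j(x)-\eta(x)|\le C(2^{-js}+\zeta(x)),\qquad
x\in\A,\ j_0\le j\le j^*.
\end{equation}
The same holds for $\tilde\eta_j$, with $\zeta$ computed from $\D'$.
Truncation at $\pm L$ does not increase the error, since
$|\eta|\le M\le L$, and it does not change the classifier.

\subsubsection{Proof of Theorem~\ref{th:dev}}

Let $j^\circ=\lfloor\log_2(n/L)/(2s+d)\rfloor$, which lies in $[j_0,j^*]$,
and work on $\Omega$. If $\hj\ge j^\circ$, apply \eqref{eq:level} at
$\hj$. Otherwise apply it at $j^\circ$ and use
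Proposition~\ref{prop:count}(a). In both cases,
\[
|\hat\eta(x)-\eta(x)|\le
C\big(2^{-j^\circ s}+\sigma_{j^\circ}\sqrt L+\zeta(x)\big).
\]
The first two terms are of order $(L/n)^{s/(2s+d)}$. We conclude by
\eqref{eq:zeta}.\qed

\subsubsection{Proof of Theorem~\ref{th:Lp}}

The event $\Omega^c$ contributes at most $CL^pn^{-p_0/2}\lesssim\eps^p$.
By \eqref{eq:zeta} and \eqref{eq:level}, we have
$\Exp\mathbf 1_\Omega\int|\hat\eta_{j^*}-\eta|^pd\Pb_X\lesssim\eps^p$. On
$\Omega$, Proposition~\ref{prop:count} with $S=\Xs$ gives
\[
\int R^p\,d\Pb_X=\int_0^{C\eps\sqrt L}py^{p-1}\,\Pb_X(R>y)\,dy
\lesssim\eps^p\big(1+L^{5+p/2}(\bar h^d+1/n)\big)\lesssim\eps^p.
\]
This concludes the proof.\qed

\subsubsection{Proof of the upper bounds of Theorem~\ref{th:minimax}}

Take any integer $r>s$. By Proposition~\ref{prop:cell}, for
$2^{-j}\le\rho_0$, $x\in\A$ and $C2^{-js}\le t\le1$,
\begin{equation}\label{eq:fixed}
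\Pb(|\hat\eta_j(x)-\eta(x)|\ge t)\le C\exp(-cn2^{-jd}t^2).
\end{equation}
If the pair is not separated, \Hp{MA} holds with exponent $\bvt$ by
Lemma~\ref{lem:structure}(c). We take $j=\lceil j_s\rceil$ and apply
Lemma~\ref{lem:peel}. If it is separated, Lemma~\ref{lem:structure}(a)
gives $|f|\ge c$ on $\A\cap\{f\ne0\}$. We apply \eqref{eq:fixed} with
$t=c$ and a large fixed $j$.\qed

\subsubsection{Proof of Theorem~\ref{th:adapt}}

Part (a) follows from Theorem~\ref{th:dev} and Lemmas~\ref{lem:peel}
and~\ref{lem:structure}(c), since $p_0/2\ge d\ge\beta$. For (c), use
Lemma~\ref{lem:structure}(a) and sum \eqref{eq:fixed}, with $t=c$, over
$j\in\J_n$, where $n2^{-jd}\ge L^2$. We turn to (b). Here $\bvt=\vt$, and
\Hp{NT} is assumed under \Hp{C1} and \Hp{C2} only.

\medskip
\textit{Step 1: the test sets.} By \eqref{eq:level} and
Proposition~\ref{prop:count}(a), on $\Omega$ a point $x\in\A$ can be
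misclassified only if $|f(x)|\le C\eps\sqrt L$. Let $t$ range over the
powers of $2$ in $[\eps,2C\eps\sqrt L]$. Put $S_t=S_{j^*,2t}$ under
\Hp{C1} or \Hp{C2}, and $S_t=S'_{j^*,2t}$ under \Hp{C3}. We claim that, on
$\Omega$,
\begin{equation}\label{eq:St}
S_t=S_{j^*,2t}\cap\{f\ne0\}\quad\text{up to a $\Pb_X$-null set.}
\end{equation}
This is clear under \Hp{NT}. Under \Hp{C3}, let $Q\in\F_{j^*}$ be active.

Suppose that $f\ne0$ somewhere on $\A\cap Q^*$. By
Lemma~\ref{lem:structure}(b), $Q^*\cap\{f=0\}$ is null and
$\|f\|_{Q^*}\ge ch^k$, which exceeds $\eps L^2$ because $k<s$. Since
$\|\tilde p_Q-\eta\|_{Q^*}\le C\eps\sqrt L$ by \eqref{eq:fit}, we get
$\|\tilde p_Q-\frac12\|_{Q^*}>2tL$. So $S_t$ and $S_{j^*,2t}$ agree on
$Q$.

Suppose instead that $f=0$ on $\A\cap Q^*$. Then \eqref{eq:fitp} with
$p=\frac12$ gives $\|\tilde p_Q-\frac12\|_{Q^*}\le C\eps\sqrt L<2tL$, so
$S_t\cap Q$ is empty. This proves \eqref{eq:St}.

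If $x\in S_t$ and $|f(x)|>2^it$ with $i\ge2$, then
$|\tilde\eta_{j^*}(x)-\eta(x)|>2^{i-1}t$. As $t\ge\eps$, it follows from
\eqref{eq:St}, \Hp{MA}, \eqref{eq:zeta} and \eqref{eq:level} that
\begin{equation}\label{eq:massS}
\Exp\,\mathbf 1_\Omega\Pb_X(S_t)\lesssim
t^\vt+\sum_{i\ge2}(2^it)^\vt e^{-c4^i}\lesssim t^\vt .
\end{equation}
On $\Omega$ we also have $|f|\le2t+C\eps\sqrt L\le\eps L$ on $S_t\cap\A$.
Hence $\m(S_t)\le\m_n$.

\medskip
\textit{Step 2: a bound on the risk.} Points with $|f|\le\eps$ contribute
at most $C\eps^{1+\vt}$ to the risk, and so does the event $\Omega^c$. On
$\Omega$, let $x$ be misclassified, with $t/2<|f(x)|\le t$. Then
$|\hat\eta_{\hj}(x)-\eta(x)|>t/2$. By \eqref{eq:St}, except on a null set,
one of the following holds:
\[
|\hat\eta_{j^*}(x)-\eta(x)|>t/4,\qquad
|\tilde\eta_{j^*}(x)-\eta(x)|>t,\qquad
x\in S_t\cap\{R>t/4\}.
\]
In the first two cases, the expected mass of such points is at most
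$Ct^\vt e^{-ct^2/\eps^2}$, by \Hp{MA}, \eqref{eq:zeta} and
\eqref{eq:level}. In the third, it is at most
$Ct^\vt e^{-ct/\eps}+CL^5(\m_n+1/n)$, by Proposition~\ref{prop:count}(b)
and \eqref{eq:massS}. Multiplying by $2t$ and summing over $t$, we get
\begin{equation}\label{eq:master}
\ct(\hat g)\lesssim\eps^{1+\vt}+\eps L^6(\m_n+1/n).
\end{equation}

\textit{Step 3: conclusion.} We have $1/n=\eps^{2+d/s}$, and
$\vt<1+d/s$ for every free pair. So it suffices to show that
$\m_n\le\eps^\vt n^{-c}$.

Under \Hp{C1}, this follows from $\m_n\lesssim\bar h^d=\eps^{d/s}L^{4d}$.
Under \Hp{C3}, it follows from Lemma~\ref{lem:structure}(b), which gives
\[
\m_n\lesssim\bar h^{d-1}(\eps L)^{1/k}\le\eps^{1/k+(d-1)/s}L^{4d}.
\]
Under \Hp{C2}, Lemma~\ref{lem:critical} shows that either
$\m_n\le\eps^\vt n^{-c}$, or $\hj>j_s-a'$ everywhere on $\Omega$. In the
latter case \eqref{eq:level} gives
$|\hat\eta-\eta|\le C(\eps+\zeta)$ on $\Omega$, and we conclude by
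\eqref{eq:zeta} and Lemma~\ref{lem:peel} instead of
\eqref{eq:master}.\qed

\subsubsection{Auxiliary propositions and lemmas}\label{sec:aux}

\begin{proposition}\label{prop:cell}
Let $\Pb\in\Ps_s$ and $Q\in\F_j$ with $2^{-j}\le\rho_0$. Let $N_Q$ be the
number of design points of $\D$ in $Q^*$.
\begin{compactenum}[(a)]
\item Given the design, $Z_Q>z$ has probability at most
$2De^{-z^2/(2D)}$.
\item There is an event $G_Q$, which depends on the design only, with
$\Pb(G_Q^c)\le C\exp(-cn2^{-jd})$. On $G_Q$ we have $N_Q\le Cn2^{-jd}$
and, if $Q$ is active, for all $p\in\Pi$,
\begin{align}
\|p\|_{Q^*}&\le C\sigma_j|p|_Q,\label{eq:norm}\\
\|\hat p_Q-p\|_{Q^*}&\le C(\sigma_jZ_Q+\|\eta-p\|_{\A\cap Q^*}),
\label{eq:fitp}\\
\|\hat p_Q-\eta\|_{Q^*}&\le C(\sigma_jZ_Q+2^{-js}).\label{eq:fit}
\end{align}
\end{compactenum}
\end{proposition}

\begin{proof}
Given the design, $Z_Q^2$ is a sum of at most $D$ squares of linear forms
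in the $\xi_i$ with unit coefficient vectors. By \Hp{N}, each form exceeds
$z/\sqrt D$ in absolute value with probability at most $2e^{-z^2/(2D)}$.
This gives (a).

Write the quadratic form $|p|_Q^2$ in the basis of monomials rescaled to
$Q^*$. Each entry is a sum of $n$ independent variables, bounded by $1$
and of variance at most $C2^{-jd}$. Let $G_Q$ be the event that all
entries are within $c'n2^{-jd}$ of their means, for a small constant $c'$.
Bernstein's inequality bounds $\Pb(G_Q^c)$. One of the entries is $N_Q$,
which is thus at most $Cn2^{-jd}$ on $G_Q$.

If $Q$ is active, $Q^*$ contains a ball $\Bo(x,2^{-j})$ with $x\in\A$, so
$\lambda(\A\cap Q^*)\ge c_02^{-jd}$. By \Hp{F3}, $|p|\ge c\|p\|_{Q^*}$ on
at least half of $\A\cap Q^*$. Hence
$\Exp|p|_Q^2\ge cn2^{-jd}\|p\|_{Q^*}^2$, and \eqref{eq:norm} follows if
$c'$ is small enough. Finally, the values of $\hat p_Q-p$ at the design
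points in $Q^*$ are the projection of $(\xi_i+\eta(X_i)-p(X_i))$. So, for
any cell, active or not,
\begin{equation}\label{eq:proj}
|\hat p_Q-p|_Q\le Z_Q+N_Q^{1/2}\|\eta-p\|_{\A\cap Q^*}.
\end{equation}
This gives \eqref{eq:fitp}, and \eqref{eq:fit} follows by \Hp{F1}.
\end{proof}

\begin{proposition}\label{prop:omega}
There are a constant integer $a\ge0$ and an event $\Omega$ with
$\Pb(\Omega^c)\lesssim n^{-p_0/2}$, on which the following holds.
\begin{compactenum}[(a)]
\item For both $\D$ and $\D'$, and for all cells with level in
$[j_0,J+1]$, the event $G_Q$ holds and $Z_Q\le\frac12\sqrt{\kappa L}$.
\item The level $j^*$ is accepted. Hence $\hj\le j^*$ and $\hj$ is
accepted.
\item We have $\frac n2\Pb_X(E)-L^2\le\nu(E)\le2n\Pb_X(E)+L^2$ for each of
the sets $E=S$, $S\cap Q$ and $S\cap B_{l,K}$, where $S\in\mathscr S$,
$l\in\J_n$, $Q\in\F_l$ and $1\le K\le L$.
\end{compactenum}
\end{proposition}

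\begin{proof}
There are $O(n)$ cells in (a), all with $n2^{-jd}\ge2^{-d}L^2$, and
$\kappa/(8D)=1+p_0/2$. So Proposition~\ref{prop:cell} gives (a). The
$O(nL^2)$ sets in (c) depend only on $\D$ and $\D'$, so (c) follows from
\Hp{F5} applied to $\D''$.

For $Q\in\F_l$, let $W_Q$ be twice the largest of $Z_Q$ and of the
$Z_{Q'}$, where $Q'$ is a successor of $Q$. Take the polynomial $p$ given
by \Hp{F1} on $Q^*$, and apply \eqref{eq:proj} to $Q$ and $Q'$. Since
$|\cdot|_{Q'}\le|\cdot|_Q$ and $N_{Q'}\le N_Q$, we obtain
\[
T_Q\le W_Q+C_1b_l\qquad\text{on }G_Q,
\]
for a constant $C_1$. Moreover, since $n=2^{(2s+d)j_s}$,
\begin{equation}\label{eq:ident}
n^{(1-l/j)/2}=b_l\,2^{(s+d/2)(l/j)(j-j_s)},\qquad
\frac lj\ge\frac{j_0}J\ge c\qquad(l,j\in\J_n).
\end{equation}
We can thus fix $a$ so that $C_1b_l\le n^{(1-l/j^*)/2}$ for all
$l\in\J_n$. Then $j^*$ passes \Hp{T1} whenever (a) holds, and
$T_Q\le W_Q+1$ on $G_Q$ for $l\ge j^*$.

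For \Hp{T2}, condition on $\D'$, $\D''$ and the design of $\D$, and
suppose that all the $G_Q$ hold. Fix $l\ge j^*$, $S$ and $K$. We may
assume that $w=\max_{Q\in\F_l}\nu(S\cap Q)>0$. By
Proposition~\ref{prop:cell}(a) and the choice of $\tau$, the event
$W_Q>\tau K-1$ has conditional probability at most
\[
2D(4^d+1)\exp\big(-(\tau-1)^2K^2/(8D)\big)\le e^{-K}/2.
\]
Split $\F_l$ into $4^d$ classes, within each of which the cubes $Q^*$ are
disjoint. Within a class, the variables
$w^{-1}\nu(S\cap Q)\ind{W_Q>\tau K-1}\in[0,1]$ are independent. Apply
\Hp{F5} with $v=4^{-d}L^2$ to each class and add up. The inequality in
\Hp{T2} then fails with probability at most $4^d\exp(-4^{-d}L^2)$. There
are $O(L^4)$ triples $(l,S,K)$, so (b) follows.
\end{proof}

\begin{proposition}\label{prop:count}
The following holds on $\Omega$.
\begin{compactenum}[(a)]
\item For $x\in\A$ and $\hj\le j\le j^*$, we have
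$|\hat\eta_{\hj}(x)-\hat\eta_j(x)|\le C\sigma_j\sqrt L$.
\item For $S\in\mathscr S$ and $y>0$,
\[
\Pb_X(S\cap\{R>y\})\le Ce^{-cy/\eps}\,\Pb_X(S)+CL^5(\m(S)+1/n).
\]
\end{compactenum}
\end{proposition}

\begin{proof}
By \eqref{eq:norm}, we have
$|\hat\eta_{l+1}(x)-\hat\eta_l(x)|\le C\sigma_lT_{Q_l(x)}$ for $x\in\A$.
By \Hp{T1}, we have $T_Q\le\sqrt{\kappa L}+1$ at all levels $l\ge\hj$.
Summing over $l$ gives (a).

The same bound on $T_Q$ shows that $B_{l,K}$ is empty for $l\ge\hj$ and
$K>L$. For $l\ge\hj$ and $K\le L$, the test \Hp{T2} and
Proposition~\ref{prop:omega}(c) give
\begin{equation}\label{eq:bad}
\Pb_X(S\cap B_{l,K})\le4e^{-K}\Pb_X(S)
+6L^4\Big(\max_{Q\in\F_l}\Pb_X(S\cap Q)+\frac1n\Big).
\end{equation}
Fix an integer $K\ge1$ and put $K_i=K+\lfloor2^{i/4}\rfloor$. If $x\in\A$
lies in none of the sets $B_{j^*-i,K_i}$ with $1\le i\le j^*-\hj$, then
\[
R(x)\le C\eps\sum_{i\ge1}2^{-i/2}\tau K_i\le C'\eps K .
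\]
These sets are empty unless $2^{i/4}\le L$. At most $L$ indices $i$
remain, and their cells have side $2^{i-j^*}\le\bar h$. Summing
\eqref{eq:bad} over them and using $\sum_ie^{-K_i}\le Ce^{-K}$, we obtain
(b) for $y=C'\eps K$. The general case follows by monotonicity, the bound
being trivial for $y\le C'\eps$.
\end{proof}

The next lemma is the peeling argument of \cite[Lemma~3.1]{AT}.

\begin{lemma}\label{lem:peel}
Assume \Hp{MA}. Let $u>0$ and $\pi\ge0$. Suppose that
$\Pb(|\eta_n(x)-\eta(x)|\ge t)\le Ce^{-ct^2/u^2}+\pi$ for $x\in\A$ and
$Cu\le t\le1$. Then $\ct(\ind{\eta_n\ge1/2})\lesssim u^{1+\vt}+\pi$.
\end{lemma}

\begin{proof}
After enlarging the constant, the hypothesis holds for all $t\le1$. An
error at $x$ forces $|\eta_n(x)-\eta(x)|\ge|f(x)|$. So the risk is at most
$\pi+C\int|f|e^{-cf^2/u^2}d\Pb_X$. Split the integral at the values
$|f|=2^iu$, $i\ge0$, and apply \Hp{MA} to each piece.
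\end{proof}

We now show that the margin assumption makes $f$ non-degenerate when
$s\vt>d$.

\begin{lemma}\label{lem:structure}
Let $s\vt>d$ and $\Pb\in\Ps_{s,\vt}$.
\begin{compactenum}[(a)]
\item If $k=0$, then $|f|\ge c$ on $\A\cap\{f\ne0\}$.
\item If $k\ge1$, there is a constant $w_0>0$ such that every cube $U$ of
side $w\le w_0$ that meets $\A\cap\{f\ne0\}$ satisfies
\[
\lambda(U\cap\{|f|\le t\})\le Cw^{d-1}t^{1/k},\qquad0\le t\le1.
\]
\item If $k\ge1$ and $d=1$, then \Hp{MA} holds with exponent $1/k$ and
another constant.
\end{compactenum}
\end{lemma}

\begin{proof}
Fix $s_1$ with $d/\vt<s_1<\min(s,k+1)$, so that $k<s_1<k+1$. Let $x\in\A$
with $f(x)\ne0$, and let $f_x$ be the Taylor polynomial of degree $k$ of
$f$ at $x$. By \Hp{F2}, $\|f-f_x\|_{\Bo(x,\rho)}\le C_2\rho^{s_1}$ for a
constant $C_2$. Put $F(\rho)=\|f_x\|_{\Bo(x,\rho)}$. By \Hp{S} and
\Hp{F3}, there is a constant $c_2>0$ such that, for $\rho\le\rho_0$, we
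have $|f_x|\ge c_2F(\rho)$ on a subset of $\A\cap\Bo(x,\rho)$ of measure
at least $c_0\rho^d/2$.

Put $C_3=2C_2/c_2$, and suppose that $F(\rho)=C_3\rho^{s_1}$ for some
$\rho\le\rho_0$. On the above subset we then have
$0<C_2\rho^{s_1}\le|f|\le(C_2+C_3)\rho^{s_1}$. So \Hp{MA} gives
$\rho^d\le C\rho^{s_1\vt}$. Since $s_1\vt>d$, this is impossible for
$\rho\le\rho_1$, where $\rho_1>0$ is a constant. Now $F(\rho)/\rho^{s_1}$
is continuous, and it tends to infinity as $\rho\to0$ because $f(x)\ne0$.
Therefore $F(\rho_1)>C_3\rho_1^{s_1}$.

It follows that $|\partial_e^if(x)|\ge c$ for some unit vector $e$ and
some $0\le i\le k$. This proves (a). By \Hp{F2}, we have
$|\partial_e^if|\ge c/2$ on every cube $U\ni x$ of side $w\le w_0$, if
$w_0$ is small enough. If $i=0$, the set in (b) is empty for $t<c/2$, and
the bound is trivial for larger $t$. If $i\ge1$, apply \Hp{F4} on each
line parallel to $e$ and integrate over the projection of $U$ on
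$e^\perp$. This gives the bound $Cw^{d-1}t^{1/i}\le Cw^{d-1}t^{1/k}$. For
(c), cover $[0,1]$ by intervals of length $w_0$.
\end{proof}

On the line $s\vt=d$, either the roughness of $f$ is visible at coarse
levels or the mass near the boundary is spread out.

\begin{lemma}\label{lem:critical}
Assume \Hp{C2} and let $\Pb\in\Ps^\circ_{s,\vt}$. There is a constant $a'$
with the following property. If $\hj\le j_s-a'$ for at least one outcome
in $\Omega$, then $\m_n\le\eps^\vt n^{-c}$.
\end{lemma}

\begin{proof}
Here $k=\lfloor s\rfloor<s$. Put $s_0=\operatorname{dist}(s,\Zr)>0$. A
small $\delta>0$ and a large integer $m$ are fixed in Step~2. Until then,
the constants $C$ do not depend on them. Put $l_1=j_0+m$, $l_2=j_0+2m$ and
$H=2^{-l_2}$.

\medskip
\textit{Step 1.} Fix an outcome as in the statement, and put
$q_Q=\hat p_Q-\frac12$. For $j_0\le l\le l_2$, the number $b_l$ exceeds a
positive power of $n$, because $s<r$. So \eqref{eq:fit} gives the first
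bound below for every active $Q\in\F_l$:
\begin{equation}\label{eq:q}
\|q_Q-f\|_{Q^*}\le C2^{-ls},\qquad
\|q_Q-q_{Q'}\|_{Q'^*}\le\delta2^{-ls}.
\end{equation}
The second holds for every active successor $Q'$ of $Q$ if $a'$ is large
enough in terms of $\delta$. Indeed, \eqref{eq:norm}, \Hp{T1} at $\hj$ and
\eqref{eq:ident} bound its left side by
$C\sigma_l(\sqrt{\kappa L}+b_l2^{-ca'})$.

\medskip
\textit{Step 2.} We claim that every $x\in\A$ satisfies
\begin{equation}\label{eq:jet}
\max_{|\alpha|\le k}|\partial^\alpha f(x)|H^{|\alpha|}>H^s .
\end{equation}
Suppose that this fails at $x$, and write $q_l=q_{Q_l(x)}$. For
$j_0\le l\le l_2$, Taylor's formula and \Hp{F2} give
$\|f\|_{Q_l(x)^*}\le C2^{-ls}$. By \eqref{eq:q} and the equivalence of
norms on $\Pi$, we have for $|\alpha|<r$
\[
|\partial^\alpha q_l(x)|\le C2^{l(|\alpha|-s)},\qquad
|\partial^\alpha(q_{l+1}-q_l)(x)|\le C\delta2^{l(|\alpha|-s)}.
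\]
Telescope from $j_0$ to $l_1$ if $|\alpha|>s$, and from $l_2$ to $l_1$ if
$|\alpha|<s$. The case $|\alpha|=s$ does not occur. With
$\delta'=\delta+2^{-ms_0}$, we get
$|\partial^\alpha q_{l_1}(x)|\le C\delta'2^{l_1(|\alpha|-s)}$. Hence
$|q_{l_1}|\le C\delta'2^{-l_1s}$ on $Q_{l_1}(x)^*$.

Let $y\in\A\cap\Bo(x,2^{-l_1-2})$. In the sequence
$Q_{l_1}(x),Q_{l_1+1}(y),\dots,Q_{l_2}(y)$, each cell is an active
successor of the previous one. So \eqref{eq:q} yields
\[
|f(y)|\le|q_{l_1}(y)|+\delta\sum_{l\ge l_1}2^{-ls}+C2^{-l_2s}
\le C\delta'2^{-l_1s}.
\]
By \Hp{S}, \Hp{MA} and \Hp{NT}, it follows that
$2^{-l_1d}\le C(\delta'2^{-l_1s})^\vt=C\delta'^{\,\vt}2^{-l_1d}$. We now
fix $\delta$ and $m$ so that this is false. This proves \eqref{eq:jet}.

\medskip
\textit{Step 3.} Let $U$ be a cube of side $\bar h$ that contains a point
$x\in\A$, and let $f_x$ be the Taylor polynomial of degree $k$ at $x$.
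Since $s<r$, we have $\bar h/H\le n^{-c}$. By \eqref{eq:jet},
$\|f_x\|_U\ge c(\bar h/H)^kH^s$. On $U\cap\{|f|\le\eps L\}$ we have
$|f_x|\le CL\bar h^s$. Hence \Hp{F3} gives
\[
\lambda(U\cap\{|f|\le\eps L\})\le
C\bar h^d\big(L(\bar h/H)^{s-k}\big)^{1/r}\le h^dn^{-c}.
\]
Since $h^d=\eps^\vt$, the lemma follows.
\end{proof}

\subsection{Proof of the lower-bound results}

\subsubsection{A family of laws}

Let $(s,\vt)$ be a pair that is not separated, and translate $\Xs$ to
$[-\frac12,\frac12]^d$. Put $\gamma=d/\vt$ if $s\vt\le d$, and $\gamma=k$
otherwise. Thus $\gamma\ge s$ or $\gamma\in\N$. Let $\phi(v)=v^\gamma$ if
$\gamma\in\N$, and $\phi(v)=|v|^\gamma$ otherwise. The number
$\theta=\gamma\bvt$ equals $1$ if $d=1$. It lies in $(1,d]$ if $d\ge2$,
because $k\vt>kd/(k+1)\ge1$ when $k\ge1$.

\medskip
\textit{The design.} For a small $w>0$, put $u=w^{s/\gamma}$ and
\[
v_1=u,\qquad v_2=\dots=v_d=v=u^{(\theta-1)/(d-1)}.
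\]
For $d=1$, all terms that involve $v$ are omitted. We have $u\le v$, both
tend to zero with $w$, and $\prod_iv_i=u^\theta=w^{s\bvt}$. Define
\begin{gather*}
\mathcal Z=\{z\in\Zr^d:|wz_i|\le v_i/2\text{ for all }i\},\qquad
I_z=\{x:|x_i-wz_i|\le\tfrac14\min(w,v_i)\text{ for all }i\},\\
I=\bigcup_{z\in\mathcal Z}I_z,\qquad
\Gamma=\{x:\ bu\le x_1\le\tfrac14,\ |x_i|\le v+x_1\text{ for }i\ge2\},
\end{gather*}
where $b=4^{1/\gamma}$. The set $I$ is a product of sets
$E_i\subset[-v_i,v_i]$ of length comparable to $v_i$. So
$\lambda(I)\approx w^{s\bvt}$, and $I$ is disjoint from $\Gamma$. Let
$\Pb_X$ be uniform on $\A=I\cup\Gamma$.

The set $\Gamma$ is convex, lies in $\Xs$ and contains a cube of side
$1/8$. This gives \Hp{D}. Shrinking that cube towards a point of $\Gamma$
gives \Hp{S} at this point. A point $x\in I$ is within distance $(b+1)u$
of $\Gamma$, which gives \Hp{S} at $x$ for $\rho\ge2(b+1)u$. Each $E_i$ is
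either one interval, or a string of intervals of length $w/2$ with period
$w$, and its diameter is at least $v_i/4\ge u/4$. Hence
$\lambda(I\cap\Bo(x,\rho))\ge c\rho^d$ for $\rho\le u$. With a smaller
constant, the same holds for $\rho\le2(b+1)u$. So \Hp{S} holds.

\medskip
\textit{The regression functions.} Let $\psi:\R^d\to[0,1]$ be smooth,
equal to $1$ on $[-\frac14,\frac14]^d$ and supported in
$(-\frac12,\frac12)^d$. Let $\chi$ be a smooth compactly supported
function that equals $1$ on $\Xs$. For $\omega\in\{0,1\}^{\mathcal Z}$,
let $\Pb_\omega$ have regression function $\frac12+f_\omega$, where
\[
f_\omega(x)=a_0\chi(x)\Big(\phi(x_1)+2w^s
-4w^s\sum_{z\in\mathcal Z}\omega_z\psi(x/w-z)\Big).
\]
The bumps have disjoint supports, so the H\"older norm of order $s$ of
$f_\omega$ is at most $Ca_0$. We fix $a_0>0$ so small that
$\frac12+f_\omega$ lies in $\Lip^s(1)$ and takes values in
$[\frac14,\frac34]$.

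On $I_z$ we have $|\phi(x_1)|\le w^s$. So $f_\omega$ has sign
$(-1)^{\omega_z}$ there, and $|f_\omega|\ge a_0w^s$. On $\Gamma$ we have
$\phi(x_1)\ge4w^s$, so $f_\omega\ge a_0\phi(x_1)/2$. Therefore
\[
|f_\omega(x)|\ge\tfrac12a_0\max(u,|x_1|)^\gamma,\qquad x\in\A .
\]
In particular \Hp{NT} holds. Given $t>0$, put $y=(2t/a_0)^{1/\gamma}$. The
set $\A\cap\{|f_\omega|\le t\}$ is empty if $y<u$. If $u\le y\le1$, its
volume is at most
\[
Cy(v+y)^{d-1}\le C(yu^{\theta-1}+y^d)\le Cy^\theta\le Cy^{\gamma\vt}.
\]
The case $y>1$ is trivial. So \Hp{MA} holds, and
$\Pb_\omega\in\Ps^\circ_{s,\vt}$.

\medskip
\textit{Two inequalities.} For every classifier $g_n$, the risk under
$\Pb_\omega$ satisfies
\begin{equation}\label{eq:risk}
\ct(g_n)\ge cw^s\sum_{z\in\mathcal Z}\int_{I_z}
\Pb_\omega(g_n(x)=\omega_z)\,dx .
\end{equation}
If $\omega$ and $\omega'$ differ in one coordinate, the $\chi^2$
divergence between $\Pb_{\omega'}$ and $\Pb_\omega$ is at most
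$Cw^{2s+d}$ for one observation. By the Cauchy--Schwarz inequality, every
event $E$ of the $n$-sample then satisfies
\begin{equation}\label{eq:chi}
\Pb_{\omega'}(E)^2\le\exp(C_4nw^{2s+d})\,\Pb_\omega(E),
\end{equation}
where $C_4$ is a constant.

\subsubsection{Proof of the lower bounds of Theorem~\ref{th:minimax}}

If the pair is not separated, we use Assouad's argument with
$w=n^{-1/(2s+d)}$. By \eqref{eq:chi}, we have
$\Pb_\omega(E)+\Pb_{\omega'}(E^c)\ge e^{-C_4}/4$ for all $E$. Average
\eqref{eq:risk} over $\omega$ and, for each $z$, pair the values of
$\omega$ that differ only at $z$. The average risk is at least
$cw^s\lambda(I)\approx n^{-\beta}$.

If the pair is separated, take $X$ uniform on $\Xs$, and $\eta=\frac14$ or
$\eta=\frac34$. Under both laws, all labels equal $1$ with probability at
least $4^{-n}$, independently of the design. So the two risks add up to at
least $4^{-n}/2$.\qed

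\subsubsection{Proof of Theorem~\ref{th:adaptlow}}

For a costly pair we have $\gamma=k$, and \eqref{eq:costly} says exactly
that $u\le w$ and $v\le w$. So $\mathcal Z=\{0\}$, and the family consists
of two laws $\Pb_0$ and $\Pb_1$. The function
$f_0=a_0\chi(x)(x_1^k+2w^s)$ is smooth, uniformly in $w$. After decreasing
$a_0$, we thus have $\Pb_0\in\Ps^\circ_{s',\vt}$.

Take $w=(\kappa'L/n)^{1/(2s+d)}$, where $\kappa'=(\beta'-\beta)/(2C_4)$.
Let $e_\omega$ be the average over $x\in I$ of $\Pb_\omega(g_n(x)=0)$. The
hypothesis and \eqref{eq:risk} give
$w^{s(1+\bvt)}e_0\lesssim n^{-\beta'}$, so that
$e_0\lesssim n^{\beta-\beta'}$. By \eqref{eq:chi} and Jensen's inequality,
$e_1^2\le n^{(\beta'-\beta)/2}e_0\to0$. By \eqref{eq:risk} again, the risk
under $\Pb_1\in\Ps^\circ_{s,\vt}$ is at least
$cw^{s(1+\bvt)}(1-e_1)\approx(L/n)^\beta$.\qed

\subsubsection{Proof of Proposition~\ref{prop:ties}}

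The pairs satisfy \Hp{C2}. Suppose that $g_n$ attains the stated rate for
all of them. There are uncountably many, so one constant $C_5\ge1$ serves
for infinitely many values of $s$ and all $n$. Take $N$ such values
$s_1,\dots,s_N$, with $N$ chosen below, and put $K=256C_5$.

Let $X$ be uniform on $[0,1]$. For each $i$, partition $[0,1]$ into
intervals of equal length $w_i\sim Kn^{-1/(2s_i+1)}$, and let $U_i(x)$ be
the interval that contains $x$. Put
$\varphi_{i,x}=\frac14\operatorname{dist}(\cdot,\R\setminus
U_i(x))^{s_i}$. The laws $\Pb^\pm_{i,x}$ with
$\eta=\frac12\pm\varphi_{i,x}$ belong to $\Ps_{s_i,1/s_i}$ if $C_*\ge32$.

Let $\Exp_0$ refer to $\eta\equiv\frac12$. Let $\Lambda_{i,x}$ be the
difference of the $n$-sample likelihood ratios of $\Pb^+_{i,x}$ and
$\Pb^-_{i,x}$ with respect to this law. Then
\[
\Exp_0\Lambda_{i,x}\Lambda_{i',x}=2(1+4y)^n-2(1-4y)^n,\qquad
y=\int\varphi_{i,x}\varphi_{i',x}\le
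w_i^{s_i}w_{i'}^{s_{i'}}\min(w_i,w_{i'}).
\]
Uniformly in $x$, the product $ny$ is bounded in terms of $K$ if $i=i'$,
and it tends to zero if $i\ne i'$. If $N$ is large in terms of $K$, and
$n$ is large, then $N^{-1}\sum_i\Lambda_{i,x}$ has second moment at most
$1/16$. Hence the numbers
\[
e_i(x)=\Pb^+_{i,x}(g_n(x)=0)+\Pb^-_{i,x}(g_n(x)=1)
=1-\Exp_0[g_n(x)\Lambda_{i,x}]\in[0,2]
\]
have average at least $3/4$ over $i$, and $\int_0^1e_i\ge3/4$ for some
$i$.

The points within $w_i/16$ of an endpoint of $U_i(x)$ have measure $1/8$,
so the integral of $e_i$ over the other points is at least $1/2$. At those
points $2\varphi_{i,x}(x)\ge w_i^{s_i}/32$. The risks under the $2/w_i$
laws $\Pb^\pm_{i,x}$ therefore add up to at least $w_i^{s_i}/64$. One of
them is at least
$w_i^{1+s_i}/128\ge(2-o(1))\,C_5\,n^{-(1+s_i)/(2s_i+1)}$, which is a
contradiction.\qed

\section*{Appendix}

\subsection*{Generalized Lipschitz spaces}

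The ball $\Lip^s(M)$ consists of the continuous functions $g$ on $\R^d$
with
\[
\|g\|_{\R^d}+\sup_{u\ne0}|u|^{-s}
\|\Delta_u^{\lfloor s\rfloor+1}g\|_{\R^d}\le M,
\]
where $\Delta_ug=g(\cdot+u)-g$. This is a ball of $B^s_{\infty,\infty}$.
That space contains the H\"older space of order $s$, and equals it when
$s\notin\N$. Our lower bounds use H\"older functions only, so all our
results also hold over H\"older balls. Let $g\in\Lip^s(M)$.
\begin{compactdesc}
\item[\Hp{F1}] (Whitney's theorem; see \cite{DL}.) For every cube $U$ of
side $w$, there is a polynomial $p$ of total degree at most
$\lfloor s\rfloor$ with $\|g-p\|_U\le Cw^s$.
\item[\Hp{F2}] (See \cite[Chap.~3]{Coh}.) Let $s_1\in(0,s]$ be a
non-integer. The derivatives of $g$ of order up to $\lfloor s_1\rfloor$
are bounded by $C$. Those of order $\lfloor s_1\rfloor$ are H\"older with
exponent $s_1-\lfloor s_1\rfloor$ and constant $C$.
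\end{compactdesc}

\subsection*{Sublevel sets and concentration}

\begin{compactdesc}
\item[\Hp{F3}] (Remez inequality \cite{BG}.) If $p\ne0$ is a polynomial of
degree at most $r$, $U$ is a cube and $t>0$, then
$\lambda(U\cap\{|p|\le t\|p\|_U\})\le4d\,t^{1/r}\lambda(U)$.
\item[\Hp{F4}] (See \cite{CCW}.) Let $i\ge1$, and let $g$ be $i$ times
continuously differentiable on an interval, with $|g^{(i)}|\ge y>0$. Then
$\lambda(|g|\le t)\le C_i(t/y)^{1/i}$, where $C_i$ depends only on $i$.
\item[\Hp{F5}] Let $V$ be a sum of independent $[0,1]$-valued variables,
and let $v>0$. Each of the events $V>2\Exp V+v$ and $V<\frac12\Exp V-v$
has probability at most $e^{-v}$. This follows from Markov's inequality
and $\Exp e^{\pm V}\le\exp((e^{\pm1}-1)\Exp V)$.
\end{compactdesc}

\end{document}
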